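\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CR}{\mathcal{CR}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\df}[1]{{\bf #1}}
\newcommand{\norma}[1]{\|\!|#1\|\!|}
\newcommand{\step}[1]{\smallskip\noindent{\bf \underline{Step #1.}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
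\numberwithin{equation}{section}

\title[Lipschitz structural stability]{Lipschitz structural stability of Morse-Smale semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Morse-Smale maps of a Banach space are structurally stable under perturbations that are small in the Lipschitz norm. The bounded global solutions of the two maps are conjugated by a homeomorphism whose distance to the identity is linear in the size of the perturbation. No injectivity is required. The theorem also covers Axiom A attractors with strong transversality, a class of non-differentiable maps, and semilinear evolution equations. Conversely, a dynamically gradient $C^1$ map is stable in this sense only if it is Morse-Smale.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the theory of dissipative evolution equations asks what survives inside the global attractor when the equation is slightly changed. The new attractor may be close to the old one as a set, it may have the same connections between equilibria, or it may carry the same dynamics up to a homeomorphism. The classical way to reach the last conclusion requires a perturbation that is small in $C^1$. This is a real restriction: a term as simple as $\sin(u_x)$ is Lipschitz from $H^1_0$ into $L^2$ and nowhere Fr\'echet differentiable, see \cite[Section 9]{BCCP}.

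We first fix some terminology. Throughout, $X$ is a real Banach space, $C(X)$ is the set of continuous maps of $X$ into itself, and $\cO_r(B)$ is the $r$-neighborhood of a set $B$.

\begin{definition}
A compact set $\cA$ is the \df{global attractor} of $T\in C(X)$ if $T(\cA)=\cA$ and $\sup_{x\in B}d(T^nx,\cA)\to0$ for each bounded set $B$. A \df{global solution} of $T$ is a sequence $\xi\colon\Z\to X$ with $\xi(n+1)=T(\xi(n))$ for all $n$.
\end{definition}

Perturbations defined on a set $U$ are measured, as in \cite{BCCP}, by
$$
\|g\|_{U,\infty}=\sup_{x\in U}\|g(x)\|\qquad\hbox{and}\qquad \norma{g}_U=\max\{\|g\|_{U,\infty},\Lip(g|_U)\}.
$$
For $S\colon U\to X$, let $\cM_S$ be the set of global solutions of $S$ with values in $U$, with the topology of pointwise convergence, and let $\cA_S$ be the set of their values. If $S$ has a global attractor contained in a bounded $U$, this attractor is $\cA_S$. The shift on $\cM_S$ is the \emph{inverse limit} of $S|_{\cA_S}$, and it replaces $S|_{\cA_S}$ when that map is not injective.

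Bortolan, Cardoso, Carvalho and Pires \cite[Theorem 8.9]{BCCP} showed that Lipschitz perturbations of a Morse-Smale map preserve the \emph{diagram of connections} between equilibria. They assume that the maps are bi-Lipschitz near the equilibria and that the limiting map has a uniformly continuous derivative there. This leaves a natural question: is the \emph{whole dynamics} preserved, and exactly for which maps?

The closest answers that we know are the following. For $C^1$ perturbations, Morse-Smale maps of Banach spaces are stable on the attractor when the maps and their derivatives are injective there (Oliva, see \cite{HMO}). On compact manifolds, Axiom A and strong transversality imply $C^1$ structural stability, by Robbin \cite{Robbin} and Robinson \cite{Robinson} for diffeomorphisms and by Berger and Kocsard \cite{BK} for inverse limits of endomorphisms. For generalized hyperbolic diffeomorphisms of Banach spaces, Tikhomirov \cite{Tikh} obtains semiconjugacies in both directions under Lipschitz perturbations, and a conjugacy for an infinite product of scalar maps. For Morse-Smale semigroups in Hilbert spaces, Arrieta, Carvalho and Takaessu \cite{ACT} prove Lipschitz shadowing inside the attractor, H\"older shadowing in a neighborhood of it, and a H\"older rate of convergence of attractors. Linear rates are obtained in \cite{AS,LP} by reduction to finite dimension.

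Our main results are Theorems \ref{teo:main}, \ref{teo:smooth} and \ref{teo:iff}. In the setting of \cite{BCCP} they give the following answer.

\begin{quote}
\emph{Let $T$ be dynamically gradient with finitely many equilibria, and $C^1$ near its global attractor. Then $\cM_S$ is conjugate to $\cM_T$ for every $S$ with $\norma{S-T}_U$ small if and only if $T$ is Morse-Smale. In this case the conjugacy moves each solution by at most $C\|S-T\|_{U,\infty}$, uniformly in time, and this order is optimal.}
\end{quote}

The stability statement needs neither injectivity nor any compactness of $S$. It extends to periodic orbits, to Axiom A attractors and to a class of maps $T$ that are only Lipschitz. It also gives Lipschitz shadowing in a full neighborhood of the attractor.

Solving the conjugacy equation with a right inverse of the linearized equation is Robbin's idea. Tikhomirov \cite{Tikh} passes from estimates along single orbits to continuous solutions by selection and averaging, and Dragi\v{c}evi\'c and Onitsuka \cite{DO} derive shadowing from a Lipschitz family of solution operators. Here we build \emph{approximate} right inverses $R_y$ that commute with the shift, have finite range in time, and are Lipschitz in $y$. The relation $\zeta=\xi+R_\xi w$ can then be solved by a contraction starting from either $\xi$ or $\zeta$. This gives bijectivity directly, with no invariant subbundles and no $\lambda$-lemma.

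Let us also say what is not proved. Our class of maps does not contain every $\mathfrak L$-Morse-Smale map of \cite{BCCP}, for which transversality is required at only one point of each connection. By Theorem \ref{teo:iff}, no conjugacy theorem can cover all of them (see, however, Remark \ref{rem:one}). We prove that transversality is necessary for conjugacy only in the dynamically gradient case. In continuous time we do not treat periodic orbits. Finally, we use the compactness of the attractor, so the question raised in \cite{Tikh} for general diffeomorphisms of Banach spaces is not settled here.

In Section \ref{sec:reg} we introduce \emph{regular} solutions, a notion that replaces both hyperbolicity and transversality, and we construct the operators $R_y$. Section \ref{sec:pert} contains the abstract perturbation theorem, which Section \ref{sec:maps} applies to maps. In Section \ref{sec:smooth} we identify the regular $C^1$ maps, and in Section \ref{sec:MS} we prove the equivalence stated above. Section \ref{sec:flows} deals with continuous time, and Section \ref{sec:ex} with the example of \cite{BCCP}. Two technical proofs are left to the appendix.

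\section{Regular global solutions}\label{sec:reg}

We treat discrete and continuous time together. Let $\T=\Z$ or $\R$. Intervals are taken in $\T$, and integrals over $\Z$ are sums. Let $\cX$ be the space of bounded continuous functions $y\colon\T\to X$ with the supremum norm, and let $\theta_sy=y(\cdot+s)$. For a compact interval $I=[a,b]$ we write $I^-=[a-1,b]$, and $C(I)$ is the space of continuous functions $I\to X$ with the supremum norm $\|\cdot\|_I$. We set $\cC=C([-1,0])$ and $y_t=\theta_ty|_{[-1,0]}$.

Fix a bounded open set $U\subset X$, and let $\cC_U$ be the set of elements of $\cC$ with values in $U$. Let $G\colon\cC_U\to X$ have Lipschitz constant $\ell\geqslant1$. We study the equation
$$
F(y)=0,\qquad\hbox{where }F(y)(t)=G(y_t).
$$
The model case is $\T=\Z$ and $G(\psi)=\psi(0)-T(\psi(-1))$. Let $\cM$ be the set of solutions with values in $U$, with the topology of locally uniform convergence. We assume:
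\begin{itemize}
\item[\bf (H1)] $\cM$ is compact and nonempty;
\item[\bf (H2)] given $L,\delta>0$ there is $d>0$ such that, if $y\in\cX$ has values in $U$ and $\|F(y)\|\leqslant d$, then $\|y-\xi\|_{[-L,L]}<\delta$ for some $\xi\in\cM$.
\end{itemize}

For an open ball $B\subset\cC_U$ and $(v,e)\in\cC\times X$, define
$$
[v,e]_B=\sup\left\{\Big\|\frac{G(\psi+\tau v)-G(\psi)}{\tau}-e\Big\|\colon \tau>0,\ \psi\in B,\ \psi+\tau v\in B\right\}.
$$
This number measures how far $e$ is from being a derivative of $G$ in the direction $v$. It increases with $B$, and $[v,e]_B\leqslant\ell\|v\|+\|e\|$.

Moreover, $[\cdot,\cdot]_B$ is a \emph{seminorm}. Homogeneity is clear. For the triangle inequality, divide the segment from $\psi$ to $\psi+\tau(v+v')$ into $N$ equal steps, and replace each step by $\tau v/N$ followed by $\tau v'/N$. For large $N$ all the new points lie in $B$, and we add the $2N$ estimates.

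\begin{definition}\label{def:reg}
Let $\xi\in\cM$, $\nu>0$, and let $I$ be a compact interval. A linear operator $R\colon C(I)\to C(I^-)$ is a \df{corrector} for $\xi$ on $I$ with \df{margin} $\nu$ if there are $M,r>0$ such that $\|R\|\leqslant M$ and
\begin{equation}\label{eq:corr}
[(Rw)_t,w(t)]_{B_r(\xi_t)}\leqslant(1-\nu M)\|w\|_I\quad\hbox{ for all }t\in I,\ w\in C(I).
\end{equation}
We say that $\xi$ is \df{regular} if, for some $\nu>0$, it has a corrector with margin $\nu$ on every compact interval.
\end{definition}

We will use three simple properties.
\begin{itemize}
\item[\bf (C1)] For $0<c\leqslant1$, $cR$ is a corrector with constant $cM$ and the same margin, because $[cv,e]_B\leqslant c[v,e]_B+(1-c)\|e\|$. Hence finitely many correctors may be assumed to share the same $M$.
\item[\bf (C2)] A corrector on $I$ gives one with the same margin on each subinterval: extend $w$ by constants. The same holds for an operator $R\colon\cX\to\cX$ that satisfies \eqref{eq:corr} with $I=\T$.
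\item[\bf (C3)] $R$ is also a corrector, with the same margin and with radius $r/2$, for each $\xi'\in\cM$ with $\|\xi'-\xi\|_{I^-}<r/2$.
\end{itemize}

\begin{remark}
No differentiability is involved. For the map $T(x)=|x|/2$ of $\R$, the choice $Rw=w$ shows that $0$ is regular. More generally, let $T=A+N$ near an equilibrium $0$, with $A$ linear and hyperbolic, and let $R$ be the inverse of $v\mapsto v-Av(\cdot-1)$ on $\cX$. The equilibrium is regular if $\Lip(N)\|R\|<1$. This holds for the weakly hyperbolic points of \cite{BCCP}, in the adapted norm used there.
\end{remark}

\begin{proposition}\label{prop:unif}
If every $\xi\in\cM$ is regular, then the margin can be chosen independently of $\xi$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:unif}.
\end{proof}

For $L\in\N$ we will use the functions $\phi_k(t)=\max\{0,1-|t/L-k|\}$, $k\in\Z$. They satisfy
\begin{equation}\label{eq:tent}
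\sum_k\phi_k=1\qquad\hbox{and}\qquad\sum_k|\phi_k(t)-\phi_k(s)|\leqslant\frac{2|t-s|}{L}.
\end{equation}

\begin{proposition}\label{prop:field}
Assume that every $\xi\in\cM$ is regular. There are $M,K,\rho,\delta_0>0$, $\kappa\in(0,1)$, $L\in\N$ and linear operators $R_y\colon\cX\to\cX$, $y\in\cX$, such that:
\begin{itemize}
\item[\bf (a)] $\|R_y\|\leqslant M$ and $\|R_y-R_z\|\leqslant K\|y-z\|$;
\item[\bf (b)] $\theta_sR_y=R_{\theta_sy}\theta_s$, and $(y,w)\mapsto R_yw$ is continuous for locally uniform convergence;
\item[\bf (c)] let $\cN$ be the set of $y\in\cX$ such that each $\theta_sy$ is at distance less than $\delta_0$ from $\cM$ in the norm $\|\cdot\|_{[-L-1,L]}$. If $y\in\cN$, then $B_\rho(y_t)\subset\cC_U$ and
$$
[(R_yw)_t,w(t)]_{B_\rho(y_t)}\leqslant\kappa\|w\|\quad\hbox{ for all }t\in\T,\ w\in\cX.
$$
\end{itemize}
\end{proposition}
\begin{proof}
Let $2\nu$ be a margin given by Proposition \ref{prop:unif}. Choose $L\geqslant2\ell/\nu$ and set $I=[-L,L]$. By compactness there are $\xi^1,\ldots,\xi^N\in\cM$, with correctors $R_i$ on $I$ of margin $2\nu$, radii $r_i$ and a common constant $M$, such that the functions
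$$
\mu_i(y)=\max\{0,\,r_i/2-\|y-\xi^i\|_{I^-}\}
$$
satisfy $\sum_i\mu_i\geqslant2c$ on $\cM$ for some $c>0$. Set $\delta_0=c/N$, $\rho=\min_ir_i/2$ and $\lambda_i=\mu_i/\max\{c,\sum_j\mu_j\}$. The $\lambda_i$ are Lipschitz for $\|\cdot\|_{I^-}$ and $\sum_i\lambda_i\leqslant1$. If $y\in\cN$, then $\sum_i\lambda_i(\theta_sy)=1$ for all $s$.

With the probability density $\phi=\phi_0/L$, define
$$
(R_yw)(t)=\int_\T\phi(t-s)\sum_i\lambda_i(\theta_sy)\,\big(R_i(\theta_sw|_I)\big)(t-s)\,ds.
$$
This value depends only on the restrictions of $y$ and $w$ to $[t-2L-1,t+2L]$. Items (a) and (b) follow from the formula, with $K=M\sum_i\Lip(\lambda_i)$.

Let $y\in\cN$ and $t\in\T$. If $\phi(t-s)\lambda_i(\theta_sy)>0$, then $t-s\in I$ and $B_\rho(y_t)\subset B_{r_i}(\xi^i_{t-s})$. Hence $v_{i,s}=(R_i(\theta_sw|_I))_{t-s}$ satisfies
$$
[v_{i,s},w(t)]_{B_\rho(y_t)}\leqslant(1-2\nu M)\|w\|.
$$
A continuous seminorm is convex, so the same bound holds for the average $v=\int\phi(t-s)\sum_i\lambda_i(\theta_sy)v_{i,s}\,ds$. The total variation of $\phi$ is $2/L$, so $\|(R_yw)_t-v\|\leqslant2M\|w\|/L$. Replacing $v$ by $(R_yw)_t$ therefore costs at most $2\ell M\|w\|/L\leqslant\nu M\|w\|$. This proves (c) with $\kappa=1-\nu M$.
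\end{proof}

\section{Autonomous perturbations of regular equations}\label{sec:pert}

Given another map $G'\colon\cC_U\to X$, we define $F'$ and $\cM'$ in the same way as $F$ and $\cM$.

\begin{theorem}\label{teo:abs}
Assume {\rm (H1)}, {\rm (H2)} and that every $\xi\in\cM$ is regular. There are $\epsilon,C>0$ such that, whenever $\norma{G'-G}_{\cC_U}\leqslant\epsilon$:
\begin{itemize}
\item[\bf (a)] there is a homeomorphism $H\colon\cM\to\cM'$ that commutes with every $\theta_s$ and satisfies $\|H(\xi)-\xi\|\leqslant C\|G'-G\|_{\cC_U,\infty}$;
\item[\bf (b)] if $y\in\cX$ has values in $U$ and $\|F'(y)\|\leqslant\epsilon$, then $\|y-\zeta\|\leqslant C\|F'(y)\|$ for some $\zeta\in\cM'$;
\item[\bf (c)] every $\zeta\in\cM'$ is regular for $G'$.
\end{itemize}
\end{theorem}
\begin{proof}
We use the notation of Proposition \ref{prop:field} and set $\kappa'=(1+\kappa)/2$. Choose $\delta>0$ such that
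$$
2M\delta<\min\{\rho,\delta_0\},\qquad K\delta\leqslant\tfrac12,\qquad\kappa+2\ell KM\delta\leqslant\kappa',
$$
and let $W=\{w\in\cX\colon\|w\|\leqslant\delta\}$. Next choose $\epsilon>0$ with $\kappa+\epsilon M\leqslant\kappa'$ and $\epsilon\leqslant(1-\kappa')\delta$. By (H2), applied to all translates, we may also require that the ball of radius $\delta_0/2$ about $y$ lies in $\cN$ whenever $\|F(y)\|\leqslant2\epsilon$.

If $y\in\cN$, and both $z$ and $z+R_yw$ are at distance less than $\rho$ from $y$, then Proposition \ref{prop:field}(c) gives
\begin{equation}\label{eq:key}
\|F(z+R_yw)-F(z)-w\|\leqslant\kappa\|w\|.
\end{equation}
The same inequality holds for $F'$, with $\kappa'$ in place of $\kappa$.

\step{1} \emph{Definition of $H$.} Let $\|F'(y)\|\leqslant\epsilon$. Then $\|F(y)\|\leqslant2\epsilon$, so $y\in\cN$. By \eqref{eq:key}, the map
$$
\Gamma_y(w)=w-F'(y+R_yw)
$$
has Lipschitz constant $\kappa'$ on $W$. Since $\|\Gamma_y(0)\|\leqslant(1-\kappa')\delta$, it maps $W$ into itself. Hence there is exactly one $w(y)\in W$ with $y+R_yw(y)\in\cM'$, and $\|w(y)\|\leqslant\|F'(y)\|/(1-\kappa')$. This proves (b) with $C=M/(1-\kappa')$.

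For $\xi\in\cM$ we have $\|F'(\xi)\|\leqslant\|G'-G\|_{\cC_U,\infty}$, and we define $H(\xi)=\xi+R_\xi w(\xi)$. This map satisfies the estimate in (a). By the uniqueness of $w(\xi)$, it commutes with the translations.

\step{2} \emph{$H$ is a bijection.} Fix $\zeta\in\cM'$. By Step 1, it suffices to show that exactly one pair $(\xi,w)\in\cM\times W$ satisfies $\xi+R_\xi w=\zeta$.

For $w\in W$, the map $y\mapsto\zeta-R_yw$ is a contraction of $\cX$ with constant $1/2$. Let $y(w)$ be its fixed point. Since $\|F(\zeta)\|\leqslant\epsilon$ and $\|y(w)-\zeta\|\leqslant M\delta$, we have $y(w)\in\cN$. For $y=y(w)$ and $y'=y(w')$,
$$
y'-y=R_y(w-w')+(R_y-R_{y'})w'.
$$
It follows first that $\|y'-y\|\leqslant2M\|w-w'\|$, and then that the last term has norm at most $2KM\delta\|w-w'\|$. Both $y'$ and $y+R_y(w-w')$ are within $2M\delta<\rho$ of $y$. So \eqref{eq:key} gives
$$
\|F(y')-F(y)-(w-w')\|\leqslant(\kappa+2\ell KM\delta)\|w-w'\|\leqslant\kappa'\|w-w'\|.
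$$
Thus $w\mapsto w+F(y(w))$ is a $\kappa'$-contraction. Its value at $0$ is $F(\zeta)$, so it maps $W$ into itself. Therefore exactly one $w\in W$ has $y(w)\in\cM$, as required.

\step{3} \emph{Continuity and regularity.} By Proposition \ref{prop:field}(b), each iterate $\Gamma_\xi^k(0)$ depends continuously on $\xi$ for locally uniform convergence. These iterates converge to $w(\xi)$ in $\cX$, uniformly in $\xi$. Hence $H$ is continuous, and it is a homeomorphism because $\cM$ is compact.

Finally, replacing $G$ by $G'$ changes $[v,e]_B$ by at most $\epsilon\|v\|$. So, for $\zeta\in\cM'$, the operator $R_\zeta$ gives correctors for $G'$ with margin $(1-\kappa')/M$, by (C2).
\end{proof}

\section{Structural stability of discrete semigroups}\label{sec:maps}

From now until Section \ref{sec:flows}, $\T=\Z$ and $T\in C(X)$ has a global attractor $\cA$. A bounded open neighborhood $U$ of $\cA$ is \df{admissible} if $T$ is Lipschitz on $\cO_r(U)$ for some $r>0$. We take $G(\psi)=\psi(0)-T(\psi(-1))$, so that $F(y)(n)=y(n)-T(y(n-1))$. Then $\cM=\cM_T$ is the set of all bounded global solutions of $T$, and their values fill $\cA$.

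\begin{lemma}\label{lem:H}
If $U$ is admissible, then {\rm (H1)} and {\rm (H2)} hold. Moreover, there is a neighborhood $U_0$ of $\cA$ such that the forward orbits of $S\colon U\to X$ starting in $U_0$ remain in $U$, provided that $\|S-T\|_{U,\infty}$ is small.
\end{lemma}
\begin{proof}
The set $\cM_T$ is closed in $\cA^\Z$, which gives (H1). For fixed $k$ and small $d$, induction shows that a sequence in $U$ with $\|F(y)\|\leqslant d$ satisfies
\begin{equation}\label{eq:track}
\|y(n+j)-T^jy(n)\|\leqslant c_kd\quad\hbox{ for }0\leqslant j\leqslant k.
\end{equation}
Since $\cA$ attracts $U$, taking $k$ large and then $d$ small makes $y(-L)$ as close to $\cA$ as we wish. Any $\xi\in\cM_T$ with $\xi(-L)$ close to $y(-L)$ then stays close to $y$ on $[-L,L]$. This is (H2).

A global attractor is Lyapunov stable. So we may choose $r_0,r_1>0$ and $k$ such that $\cO_{2r_1}(\cA)\subset U$, all iterates of $U_0=\cO_{r_0}(\cA)$ lie in $\cO_{r_1}(\cA)$, and $T^k(U_0)\subset\cO_{r_0/2}(\cA)$. The estimate \eqref{eq:track}, applied to orbits of $S$, gives $S^j(U_0)\subset U$ for $j\leqslant k$ and $S^k(U_0)\subset U_0$.
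\end{proof}

\begin{theorem}\label{teo:main}
Let $U$ be admissible, and assume that every bounded global solution of $T$ is regular. There are $\epsilon,C>0$ such that, for every $S\colon U\to X$ with $\norma{S-T}_U\leqslant\epsilon$:
\begin{itemize}
\item[\bf (a)] there is a homeomorphism $H\colon\cM_T\to\cM_S$ that commutes with the shift and satisfies
$$
\sup_{n\in\Z}\|H(\xi)(n)-\xi(n)\|\leqslant C\|S-T\|_{U,\infty}\quad\hbox{ for all }\xi\in\cM_T;
$$
\item[\bf (b)] $\cA_S$ is compact, and its Hausdorff distance to $\cA$ is at most $C\|S-T\|_{U,\infty}$;
\item[\bf (c)] if $T|_\cA$ and $S|_{\cA_S}$ are injective, there is a homeomorphism $h\colon\cA\to\cA_S$ with $h\circ T=S\circ h$ and $\|h(x)-x\|\leqslant C\|S-T\|_{U,\infty}$;
\item[\bf (d)] if $y\colon\Z\to U$ satisfies $\sup_n\|y(n+1)-S(y(n))\|\leqslant d\leqslant\epsilon$, then $\|y-\zeta\|\leqslant Cd$ for some $\zeta\in\cM_S$;
\item[\bf (e)] every $\zeta\in\cM_S$ is regular.
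\end{itemize}
\end{theorem}
\begin{proof}
Items (a), (d) and (e) follow from Lemma \ref{lem:H} and Theorem \ref{teo:abs}. Item (b) follows from (a) by evaluation at $n=0$. Under the hypothesis of (c), this evaluation is a continuous bijection of each compact space of solutions onto its set of values, and hence a homeomorphism.
\end{proof}

\begin{remark}
The order in {\rm (a)} is optimal. If $S=T+e$ with $e\in X$, then $F(\zeta)-F(\xi)=e$ for all $\zeta\in\cM_S$ and $\xi\in\cM_T$. Hence $\|\zeta-\xi\|\geqslant\|S-T\|_{U,\infty}/\ell$.
\end{remark}

\section{Hyperbolicity and transversality}\label{sec:smooth}

In this section and the next, $T$ is $C^1$ in a neighborhood of $\cA$. Since $\cA$ is compact, admissible neighborhoods exist, and $DT(x')\to DT(x)$ as $x'\to x$ uniformly for $x\in\cA$. For any sequence $y$ in $\cA$, define $D_y\colon\cX\to\cX$ by
$$
(D_yv)(n)=v(n)-DT(y(n-1))\,v(n-1).
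$$
For $\xi\in\cM_T$, let $E^u_n$ be the set of values at time $n$ of the bounded solutions of $v(j+1)=DT(\xi(j))v(j)$ on $(-\infty,n]$. Define $E^s_n$ in the same way, using $[n,\infty)$.

\begin{definition}
A solution $\xi\in\cM_T$ is \df{transversal} if $E^u_n+E^s_n=X$ for all $n$. A compact set $\Lambda\subset\cA$ is \df{hyperbolic} if the operators $D_\xi$, for $\xi\in\cM_T$ with values in $\Lambda$, have uniformly bounded inverses.
\end{definition}

These are the usual notions. The second one is equivalent to a uniform exponential dichotomy \cite[Theorem 7.6.5]{Henry}. For the first, suppose that $\xi$ joins hyperbolic equilibria $p$ and $q$. Then $E^u_n$ is the image under $DT^{n-m}(\xi(m))$ of the tangent space to $W^u_{loc}(p)$ at $\xi(m)$, for $m$ very negative. For large $n$, $E^s_n$ is the tangent space to $W^s_{loc}(q)$ at $\xi(n)$. In general,
\begin{equation}\label{eq:Eus}
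E^u_{n+1}=DT(\xi(n))E^u_n\qquad\hbox{and}\qquad E^s_n=DT(\xi(n))^{-1}E^s_{n+1},
\end{equation}
so the equality $E^u_n+E^s_n=X$ at one time implies it at all earlier times.

We denote by $\CR$ the \df{chain recurrent set}: the points through which there pass periodic sequences $y$ in $\cA$ with $\|F(y)\|$ arbitrarily small. It is compact, and every $\xi\in\cM_T$ approaches it as $|n|\to\infty$.

We say that $D_y$ is \df{$M$-solvable} on an interval $J$, finite or not, if every bounded $w\colon J\to X$ equals $D_yv$ on $J$ for some $v$ with $\|v\|\leqslant M\|w\|$. If this can always be achieved up to an error $\|w\|/2$, then iteration shows that $D_y$ is $2M$-solvable.

\begin{lemma}\label{lem:loc}
Given $M\geqslant1$ there are $N\in\N$ and $\delta>0$ with the following property. Let $\cY$ be a set of sequences in $\cA$. Say that a sequence $y$ in $\cA$ is \df{near $\cY$ at time $n$} if $\|y-z\|_{[n-N,n+N]}<\delta$ for some $z\in\cY$.
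\begin{itemize}
\item[\bf (i)] Suppose that each $D_z$, $z\in\cY$, is $M$-solvable on all finite intervals. If $y$ is near $\cY$ at every time in $J$, then $D_y$ is $2M$-solvable on $J$.
\item[\bf (ii)] Suppose that $\|v\|\leqslant M\|D_zv\|$ for all $z\in\cY$ and $v\in\cX$. If $y$ is near $\cY$ at time $n$, then $\|v(n)\|\leqslant\|v\|/2$ for all $v\in\ker D_y$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $L\geqslant8\ell M$ and $N=2L+2$. Choose $\delta$ such that $\|DT(x)-DT(x')\|\leqslant1/(4M)$ for $x,x'\in\cA$ with $\|x-x'\|<\delta$.

(i) For each nonempty $J_k=J\cap[(k-1)L,(k+1)L+1]$, choose $z\in\cY$ that is $\delta$-close to $y$ on $J_k^-$, and solve $D_zv_k=w$ on $J_k$ with $\|v_k\|\leqslant M\|w\|$. By \eqref{eq:tent}, $v=\sum_k\phi_kv_k$ satisfies $\|v\|\leqslant M\|w\|$ and $\|D_yv-w\|\leqslant(\frac14+\frac{2\ell M}{L})\|w\|\leqslant\|w\|/2$ on $J$.

(ii) Let $\tilde v=\phi_0(\cdot-n)v$, and let $z\in\cY$ be $\delta$-close to $y$ on $[n-N,n+N]$. Then $\|v(n)\|\leqslant M\|D_z\tilde v\|\leqslant(\frac14+\frac{\ell M}{L})\|v\|$.
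\end{proof}

\begin{theorem}\label{teo:smooth}
Let $T$ be $C^1$ near $\cA$ and let $U$ be admissible. The following are equivalent:
\begin{itemize}
\item[\bf (a)] every $\xi\in\cM_T$ is regular;
\item[\bf (b)] there is a hyperbolic set $\Lambda$ such that every $\xi\in\cM_T$ is transversal and satisfies $d(\xi(n),\Lambda)\to0$ as $|n|\to\infty$;
\item[\bf (c)] there are $C,d_0>0$ such that each sequence $y$ in $U$ with $\|F(y)\|\leqslant d_0$ is within $C\|F(y)\|$ of some $\xi\in\cM_T$.
\end{itemize}
In this case $\CR$ is hyperbolic, and each $D_\xi$ has a bounded linear right inverse.
\end{theorem}
\begin{proof}
Theorem \ref{teo:main}(d) shows that (a) implies (c). In Appendix \ref{app:shadow} we prove that (c) implies (b) with $\Lambda=\CR$. Assume (b), fix $\xi\in\cM_T$, and let $\cY$ be the set of global solutions in $\Lambda$. All limit points of $\theta_n\xi$ as $|n|\to\infty$ lie in $\cY$. Hence there is $n_0$ such that $\xi$ is near $\cY$ at all times $|n|\geqslant n_0$.

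\step{1} \emph{$D_\xi$ is onto.} This argument goes back to Pliss \cite{Pliss}. Let $w\in\cX$. Lemma \ref{lem:loc}(i) gives a bounded solution $v^+$ of $D_\xi v=w$ defined on $[n_0,\infty)$. It also gives a bounded solution $v^-$ on $(-\infty,-n_0]$, which we continue up to time $n_0$ by the recursion. By transversality, $v^+(n_0)-v^-(n_0)\in E^u_{n_0}+E^s_{n_0}$. So we can add bounded homogeneous solutions to $v^-$ and $v^+$ to make them agree at $n_0$.

\step{2} \emph{$\ker D_\xi$ has finite dimension.} The map $F$ is strictly differentiable at $\xi$, and its derivative $D_\xi$ is onto. By the Lyusternik--Graves theorem \cite{DR}, there is $c$ such that $\operatorname{dist}_{\cX}(y,\cM_T)\leqslant c\|F(y)\|$ for $y$ near $\xi$ in $\cX$.

For $v$ in the unit ball of $\ker D_\xi$ we have $\|F(\xi+tv)\|=o(t)$, uniformly in $v$. Hence $v(n)$ is within $o(1)$ of the compact set $t^{-1}(\cA-\xi(n))$. It follows that $v\mapsto v(n)$ is a compact operator on $\ker D_\xi$. Lemma \ref{lem:loc}(ii) gives $\|v\|=\max_{|n|\leqslant n_0}\|v(n)\|$ on this kernel, so its unit ball is precompact.

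\step{3} By Steps 1 and 2, $D_\xi$ has a bounded linear right inverse $R$. For small $r$, the continuity of $DT$ gives $[(Rw)_n,w(n)]_{B_r(\xi_n)}\leqslant\|w\|/2$ for all $n$ and $w$. By (C2), $\xi$ is regular.
\end{proof}

Condition (b) holds for the Morse-Smale maps of \cite{HMO}, with periodic orbits allowed, and for Axiom A attractors with strong transversality. So Theorem \ref{teo:main} applies to all of them.

\begin{remark}\label{rem:one}
Suppose only that the solutions in a compact shift-invariant set $\mathcal K\subset\cM_T$ are regular. Propositions \ref{prop:unif} and \ref{prop:field} hold with $\mathcal K$ in place of $\cM$. Steps 1 and 3 of Theorem \ref{teo:abs} then give a continuous map $\mathcal K\to\cM_S$ that commutes with the shift. The proof above that {\rm (b)} implies {\rm (a)} treats one solution at a time. So we may take for $\mathcal K$ the closure of the orbit of a single transversal connection between hyperbolic equilibria, and that connection persists. For $C^1$ maps, this recovers the persistence of connections in \cite[Theorem 8.9]{BCCP} without injectivity.
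\end{remark}

\section{Morse-Smale semigroups}\label{sec:MS}

The map $T$ is \df{dynamically gradient} with a finite set $\cE$ of equilibria if every $\xi\in\cM_T$ converges to points of $\cE$ as $n\to\pm\infty$, and the nonconstant solutions form no cycle among the points of $\cE$. The constant solutions are then a Morse decomposition for the shift on $\cM_T$, so they are its only chain recurrent points \cite{Conley}. By (H2), fine periodic chains in $\cA$ lift to fine periodic chains of the shift. Hence $\CR=\cE$.

\begin{definition}
A dynamically gradient map $T$ is \df{Morse-Smale} if its equilibria are hyperbolic and every $\xi\in\cM_T$ is transversal. It is \df{Lipschitz stable} if there are an admissible $U$ and $\epsilon>0$ such that the shifts on $\cM_S$ and $\cM_T$ are topologically conjugate whenever $\norma{S-T}_U\leqslant\epsilon$.
\end{definition}

Note that the conjugacy is not required to be close to the identity.

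\begin{theorem}\label{teo:iff}
Let $T$ be $C^1$ near its global attractor and dynamically gradient with finitely many equilibria. Then $T$ is Lipschitz stable if and only if it is Morse-Smale. In this case all the conclusions of Theorem \ref{teo:main} hold, for every admissible $U$.
\end{theorem}
\begin{proof}
A Morse-Smale map satisfies Theorem \ref{teo:smooth}(b) with $\Lambda=\cE$, so Theorem \ref{teo:main} applies. Conversely, assume that $T$ is Lipschitz stable.

Let $\beta(x)=\min\{1,\max\{0,2-\|x\|\}\}$. Suppose that $T'$ is defined near $x_0\in\cA$, with $T'(x_0)=T(x_0)$ and $\Lip(T'-T)\leqslant\eta$ there. For all small $\rho$, the map
\begin{equation}\label{eq:cut}
S(x)=T(x)+\beta\big(\tfrac{x-x_0}{\rho}\big)\big(T'(x)-T(x)\big)
\end{equation}
equals $T'$ on $B_\rho(x_0)$, equals $T$ outside $B_{2\rho}(x_0)$, and satisfies $\norma{S-T}_U\leqslant3\eta$.

\step{1} \emph{Each $p\in\cE$ is hyperbolic.} Let $A=DT(p)$. Suppose first that the complexification of $z-A$ is not bounded below for some $|z|=1$. Then an arbitrarily small finite rank perturbation $A'$ of $A$ has a root of unity as an eigenvalue. Indeed, for $z=\pm1$ we can take a real approximate eigenvector. For $z\notin\R$, the real and imaginary parts of an approximate eigenvector are uniformly independent. In both cases the Hahn--Banach theorem provides $A'$. Now \eqref{eq:cut} with $T'(x)=p+A'(x-p)$ gives a map with infinitely many periodic solutions, whereas $T$ has finitely many. This is a contradiction.

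So $z-A$ is bounded below for all $|z|=1$. Invertibility is an open and closed condition among operators that are bounded below. Hence it suffices to show that $I-A$ is onto. Suppose it is not. Let $\|(I-A)x\|\geqslant c\|x\|$ with $c>0$, and take a unit vector $e$ at distance at least $1/2$ from the range of $I-A$. Choose $\rho$ such that $h(x)=T(x)-p-A(x-p)$ satisfies $\|h(x)\|\leqslant\frac c4\|x-p\|$ on $B_{2\rho}(p)$. For small $t>0$, let $S=T+be$, where $b(x)=t\beta((x-p)/\rho)$.

A fixed point $x\in B_{2\rho}(p)$ of $S$ satisfies $(I-A)(x-p)=h(x)+b(x)e$. This gives $\|x-p\|\leqslant4b(x)/(3c)$, and then $b(x)/2\leqslant\|h(x)\|\leqslant b(x)/3$. Thus $b(x)=0$ and $x=p$, although $b(p)=t$. So $S$ has fewer fixed points than $T$, again a contradiction.

\step{2} \emph{An invariant.} Let $X=X^u_p\oplus X^s_p$ be the hyperbolic splitting at $p$, with projections $\pi^u_p$ and $\pi^s_p$. The number $i(p)=\dim X^u_p$ is finite, because $W^u_{loc}(p)\subset\cA$.

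Consider small perturbations $S$ that equal $T$ near $\cE$. Being conjugate to $T$, they have no other fixed points. Let $W_S(p)$ be the set of $\zeta\in\cM_S$ that tend to $p$ as $n\to-\infty$. Let $C_S(p,q)$ be the set of those that also tend to $q$ as $n\to\infty$.

Take a small closed disc $\Delta_p\subset W^u_{loc}(p)$ about $p$, invariant under the local inverse of $T$. By Lemma \ref{lem:H}, each $u\in\Delta_p$ determines a solution $\zeta^u\in\cM_S$ with $\zeta^u(0)=u$ and $\zeta^u(n)\in\Delta_p$ for $n\leqslant0$. The map $u\mapsto\zeta^u$ is an embedding, and the shifts of its image cover $W_S(p)$. The countable sum theorem for topological dimension \cite{HW} gives
$$
\dim W_S(p)=i(p)\qquad\hbox{and}\qquad\dim C_S(p,q)=\dim Z_S(p,q),
$$
where $Z_S(p,q)=\{u\in\Delta_p\colon S^nu\to q\}$. A conjugacy between two such maps permutes the equilibria and preserves the dimensions of these sets. So the following property holds either for all these $S$ or for none:
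\begin{itemize}
\item[\bf (P)] for all $p\neq q$, $C_S(p,q)$ is empty or has dimension at most $i(p)-i(q)$.
\end{itemize}

\step{3} \emph{Some $S$ satisfies {\rm (P)}.} Choose small open neighborhoods $B_q$ of the equilibria such that $T(B_q)$ is at positive distance from $B_{q'}$ for $q'\neq q$. By the stable manifold theorem, we may assume that each $x$ whose forward orbit stays in $B_q$ satisfies
\begin{equation}\label{eq:graph}
\pi^u_q(x-q)=\sigma_q(\pi^s_q(x-q)),
\end{equation}
where $\sigma_q\colon X^s_q\to X^u_q$ is Lipschitz.

The compact set $\cA\setminus\bigcup_qB_q$ does not meet $\CR$. Using (H2), we can therefore cover it by open balls $O_1,\ldots,O_m$, with closures disjoint from $\cE$, such that no sequence $y$ in $U$ with $\|F(y)\|$ small enough visits the same $O_j$ twice. Choose bounded Lipschitz functions $\beta_j\geqslant0$ that are positive exactly on $O_j$. For small $\lambda=(\lambda_{j,q})\in\prod_{j,q}X^u_q\cong\R^k$, set
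$$
S_\lambda=T+\sum_{j,q}\beta_j\,\lambda_{j,q}.
$$
By (H2), the solutions in $\cM_{S_\lambda}$ lie in $\bigcup_qB_q\cup\bigcup_jO_j$. They never jump from $B_q$ to a different $B_{q'}$. We take the discs $\Delta_p$ disjoint from the balls $O_j$.

Let $p\neq q$ and $u\in Z_{S_\lambda}(p,q)$. There is a last time $n\geqslant1$ at which $\zeta^u$ lies in some ball $O_j$. After that time it is an orbit of $T$ in $B_q$, so $\zeta^u(n+1)$ satisfies \eqref{eq:graph}. Let $\hat\lambda$ be $\lambda$ with the entry $\lambda_{j,q}$ replaced by $0$. Since $O_j$ is visited only once, $x=\zeta^u(n)$ equals $S^n_{\hat\lambda}u$, and \eqref{eq:graph} becomes
$$
\beta_j(x)\,\lambda_{j,q}=\sigma_q\big(\pi^s_q(S_{\hat\lambda}x-q)\big)-\pi^u_q(S_{\hat\lambda}x-q).
$$
For fixed $n$, $j$ and a fixed positive lower bound on $\beta_j(x)$, this expresses $\lambda_{j,q}$ as a Lipschitz function of $(u,\hat\lambda)$. Hence $\mathcal Z=\{(u,\lambda)\colon u\in Z_{S_\lambda}(p,q)\}$ is a countable union of Lipschitz images of subsets of $\R^{i(p)+k-i(q)}$.

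With $s=\max\{0,i(p)-i(q)+1\}$, the Hausdorff measure $\mathcal H^{s+k}(\mathcal Z)$ is therefore zero. Eilenberg's inequality \cite[2.10.25]{Federer} states that
$$
\int^*\mathcal H^s\big(Z_{S_\lambda}(p,q)\big)\,d\lambda\leqslant c\,\mathcal H^{s+k}(\mathcal Z).
$$
So $\mathcal H^s(Z_{S_\lambda}(p,q))=0$ for almost every small $\lambda$. Such a set is empty if $s=0$, and otherwise it has dimension at most $s-1$ by Szpilrajn's theorem \cite[Chapter VII]{HW}. There are finitely many pairs $(p,q)$, so (P) holds for almost every small $\lambda$.

\step{4} \emph{If some $\xi\in\cM_T$ is not transversal, then some $S$ violates {\rm (P)}.} By Step 1 such a $\xi$ is not constant, so $\xi\in C_T(p,q)$ with $p\neq q$. Take $n_0$ very negative. Let $n_1$ be the first time with $\xi(n_1)=q$ if there is one, and let $n_1$ be large otherwise. Then $E^u_{n_1}+E^s_{n_1}\neq X$. This follows from \eqref{eq:Eus} and, in the first case, from the invertibility of $DT(q)$ on $X/X^s_q$.

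Let $V$ be the tangent space to $W^u_{loc}(p)$ at $\xi(n_0)$, let $Y$ be the tangent space to $W^s_{loc}(q)$ at $\xi(n_1)$, and let $A=DT^{n_1-n_0}(\xi(n_0))$. We have $\dim V=i(p)$, $\operatorname{codim}Y=i(q)$ and $AV+Y\neq X$. Hence $V_0=V\cap A^{-1}Y$ has dimension greater than $i(p)-i(q)$.

For $n_0\leqslant n\leqslant n_1$, choose local $C^1$ diffeomorphisms $\gamma_n$ with $\gamma_n(\xi(n))=0$ and $D\gamma_n(\xi(n))=I$. Choose them so that $\gamma_{n_0}$ takes $W^u_{loc}(p)$ to $V$ and $\gamma_{n_1}$ takes $W^s_{loc}(q)$ to $Y$. The points $\xi(n)$ with $n_0\leqslant n<n_1$ are distinct, and they lie outside the closure of the rest of the orbit. Near each of them, use \eqref{eq:cut} to replace $T$ by
$$
T'=\gamma_{n+1}^{-1}\circ DT(\xi(n))\circ\gamma_n.
$$
This map has the same value and derivative as $T$ at $\xi(n)$, so the resulting $S$ is as close to $T$ as we wish.

For small $v\in V_0$, the point $\gamma_{n_0}^{-1}(v)\in W^u_{loc}(p)$ is taken by $S^{n_1-n_0}$ to $\gamma_{n_1}^{-1}(Av)\in W^s_{loc}(q)$. The backward orbit of the first point in $W^u_{loc}(p)$ and the forward orbit of the second stay uniformly close to $\xi$, so they avoid the modified region. Thus $C_S(p,q)$ contains a copy of a closed ball of $V_0$, and (P) fails.

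Steps 2, 3 and 4 show that every $\xi\in\cM_T$ is transversal.
\end{proof}

The conjugacy takes each $C_T(p,q)$ homeomorphically onto the corresponding set for $S$. In particular, it gives the geometrical equivalence of attractors considered in \cite{BCCP}.

\section{Continuous semigroups}\label{sec:flows}

Consider the equation
\begin{equation}\label{eq:evol}
u'=Au+f(u)+g(u)
\end{equation}
in one of the two usual situations. Either $A$ generates a $C_0$-semigroup on $X=Y$, or $-A$ is sectorial in a Banach space $Y$ and $X=Y^\alpha$ with $0\leqslant\alpha<1$. Let $f\colon X\to Y$ be Lipschitz on bounded sets. Assume that for $g=0$ the mild solutions define a semigroup $\{T(t)\colon t\geqslant0\}$ with a global attractor $\cA$, and that $f$ is $C^1$ near $\cA$. Fix a bounded open neighborhood $U$ of $\cA$. Let $\cM_g$ be the set of mild solutions $\R\to U$ of \eqref{eq:evol}, with the topology of locally uniform convergence.

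\begin{theorem}\label{teo:flow}
Assume that $T(1)$ satisfies Theorem \ref{teo:smooth}{\rm (b)}. This holds if the semigroup is Morse-Smale with equilibria as its only critical elements. There are $\epsilon,C>0$ such that, for every $g\colon U\to Y$ with $\norma{g}_U\leqslant\epsilon$, there is a homeomorphism $H\colon\cM_0\to\cM_g$ satisfying
$$
H\circ\theta_t=\theta_t\circ H\ \hbox{ for all }t\in\R\qquad\hbox{and}\qquad\|H(\xi)-\xi\|\leqslant C\|g\|_{U,\infty}.
$$
\end{theorem}
\begin{proof}
Replacing $A$ and $f$ by $A-\omega I$ and $f+\omega I$, we may assume that $e^{tA}$ decays exponentially. We apply Theorem \ref{teo:abs} with $\T=\R$ and
$$
G(\psi)=\psi(0)-e^A\psi(-1)-\int_{-1}^0e^{-sA}f(\psi(s))\,ds.
$$
The map $G'$ is defined with $f+g$ in place of $f$. Since $\|e^{tA}\|_{\mathcal L(Y,X)}$ is integrable, the sup norm and the Lipschitz constant of $G'-G$ are bounded by a constant times those of $g$.

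Let $\mathcal Gh(t)=\int_{-\infty}^te^{(t-s)A}h(s)\,ds$ and $\mathcal B=I-e^A\theta_{-1}$. Then $\mathcal B$ is invertible on $\cX$ and $F(y)=\mathcal B(y-\mathcal Gf(y))$. Hence $\cM=\cM_0$, and likewise $\cM'=\cM_g$.

Hypothesis (H1) follows from the Arzel\`a--Ascoli theorem, since $T(t)x$ is uniformly continuous on $[0,1]\times\cA$. If $\|F(y)\|\leqslant d$, then $z=\mathcal Gf(y)$ is within $O(d)$ of $y$, and it solves $z'=Az+f(z)+h$ with $h=f(y)-f(z)=O(d)$. Gronwall's inequality gives the analogue of \eqref{eq:track}, and (H2) follows as in Lemma \ref{lem:H}.

It remains to check regularity. The derivative of $F$ at $\xi\in\cM$ is $Dv=\mathcal B(v-\mathcal G(f'(\xi)v))$. Given $w\in\cX$, set $k=\mathcal B^{-1}w$. Then $D(k+z)=w$ exactly when $z$ is a bounded mild solution of
\begin{equation}\label{eq:lin}
z'=Az+f'(\xi(t))z+f'(\xi(t))k(t).
\end{equation}
Let $b(n)$ be the value at time $n$ of the solution of \eqref{eq:lin} that vanishes at time $n-1$. By Theorem \ref{teo:smooth}, the equation
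$$
z(n)-DT(1)(\xi(n-1))\,z(n-1)=b(n),\quad n\in\Z,
$$
has a bounded solution that depends linearly and continuously on $b$. Solving \eqref{eq:lin} between consecutive integers, we obtain a bounded linear right inverse $R$ of $D$. For small $r$, the continuity of $f'$ gives $[(Rw)_t,w(t)]_{B_r(\xi_t)}\leqslant\|w\|/2$ for all $t$ and $w$. So $\xi$ is regular.
\end{proof}

\section{Example}\label{sec:ex}

Consider the problem studied in \cite[Section 9]{BCCP}:
$$
\left\{
\begin{array}{l}
u_t-u_{xx}=\lambda(u-u^3)+\eta\sin(u_x),\quad x\in(0,\pi),\ t>0,\\
u(t,0)=u(t,\pi)=0,
\end{array}
\right.
$$
where $\eta\in[0,1]$ and $\lambda>0$ is not the square of an integer. Take $X=H^1_0(0,\pi)$ and $Y=L^2(0,\pi)$. Since the last term is bounded, the usual energy estimates give semigroups $\{T_\eta(t)\colon t\geqslant0\}$ whose global attractors $\cA_\eta$ lie in a common open ball $U$ of $X$.

The semigroup $T_0$ is Morse-Smale \cite{Henry85}, and $g_\eta(u)=\eta\sin(u_x)$ satisfies $\norma{g_\eta}_U\leqslant\sqrt\pi\,\eta$. So Theorem \ref{teo:flow} applies for small $\eta$. The difference $v$ of two solutions in $\cA_\eta$ satisfies $\|v_t-v_{xx}\|_{L^2}\leqslant c\|v\|_{H^1_0}$. By backward uniqueness \cite[Section III.6]{Temam}, each $T_\eta(t)$ is injective on $\cA_\eta$. Evaluating at $t=0$, we obtain homeomorphisms $h_\eta\colon\cA_0\to\cA_\eta$ such that
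$$
h_\eta\circ T_0(t)=T_\eta(t)\circ h_\eta\ \hbox{ for all }t\geqslant0,\qquad\sup_{u\in\cA_0}\|h_\eta(u)-u\|_{H^1_0}\leqslant C\eta.
$$
Thus the flows on the attractors are conjugate, with no change of time, although $g_\eta$ is nowhere differentiable for $\eta>0$.

\appendix

\section{Technical results}

\subsection{Proof of Proposition \ref{prop:unif}}\label{app:unif}

The use of nested intervals below is adapted from the work of Lindner and Seidel \cite{LS} on limit operators. Let $m(\xi,I)$ be the supremum of the margins of the correctors for $\xi$ on $I$, or $0$ if there are none. It is invariant under simultaneous translation of $\xi$ and $I$. By (C2) it does not increase when $I$ grows, and by (C3) it is lower semicontinuous in $\xi$.

\step{1} \emph{Given $\xi$, $I$ and $L\in\N$, there is an interval $J\subset I$ of length at most $2L+1$ with $m(\xi,J)\leqslant m(\xi,I)+2\ell/L$.}

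Suppose that on each of the finitely many nonempty intervals $J_k=I\cap[(k-1)L,(k+1)L+1]$ there is a corrector $R_k$ with margin $\nu>2\ell/L$. By (C1) we may assume that they share $M$ and $r$. Set
$$
Rw=\sum_k\phi_k\,R_k(w|_{J_k})\quad\hbox{ on }I^-.
$$
If $t\in I$ and $\phi_k$ does not vanish identically on $[t-1,t]$, then $t\in J_k$. So $R$ is well defined, and $\|R\|\leqslant M$. By \eqref{eq:tent}, $(Rw)_t$ differs from the convex combination $\sum_k\phi_k(t)(R_k(w|_{J_k}))_t$ by at most $2M\|w\|_I/L$. Therefore
$$
[(Rw)_t,w(t)]_{B_r(\xi_t)}\leqslant(1-\nu M+2\ell M/L)\|w\|_I.
$$
This shows that $m(\xi,I)\geqslant\min_km(\xi,J_k)-2\ell/L$.

\step{2} Suppose that $m(\xi^k,I_k)<2^{-k}$ for some $\xi^k\in\cM$ and intervals $I_k$. Apply Step 1 successively with $L=2^k,2^{k-1},\ldots,2$. We obtain intervals $I_k\supset J_{k,k}\supset\cdots\supset J_{k,1}$, where $J_{k,j}$ has length at most $2^{j+2}$ and
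$$
m(\xi^k,J_{k,j})\leqslant2^{-k}+4\ell\,2^{-j}.
$$
After a translation we may assume that $0\in J_{k,1}$. The same bound then holds for $m(\xi^k,[-2^{j+2},2^{j+2}])$ whenever $j\leqslant k$. A limit point $\xi\in\cM$ of the $\xi^k$ satisfies $m(\xi,[-2^{j+2},2^{j+2}])\leqslant4\ell\,2^{-j}$ for all $j$. So $\xi$ is not regular, which is a contradiction. \qed

\subsection{Proof that (c) implies (b) in Theorem \ref{teo:smooth}}\label{app:shadow}

The first step follows Pilyugin and Tikhomirov \cite{PT}, who treat diffeomorphisms of compact manifolds. Let $\mathbb B$ be the closed unit ball of $X$ and let $M=2(C+1)$. For a bounded set $Z$, let $\chi(Z)$ be the infimum of the radii $r$ such that finitely many balls of radius $r$ cover $Z$.

\step{1} \emph{Transversality.} Fix $\xi\in\cM_T$ and $k\in\N$. Given $w\colon[1,k]\to\mathbb B$, let $v$ solve $D_\xi v=w$ on $[1,k]$ with $v(0)=0$. For small $t>0$, define $y=\xi$ for $n\leqslant0$, $y=\xi+tv$ on $[0,k]$, and $y(n)=T^{n-k}y(k)$ for $n>k$. This sequence lies in $U$. Moreover, $F(y)=tw+o(t)$ on $[1,k]$, uniformly in $w$, and $F(y)=0$ elsewhere.

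Let $\zeta\in\cM_T$ be given by (c), and set $u=(y-\zeta)/t$. For small $t$ we have $\|u\|\leqslant C+1$ and $\|D_\xi u-w\|_{[1,k]}\leqslant1/2$. Applying this to all shifts of $\xi$, we see that $D_\xi$ is $M$-solvable on every finite interval. By Lemma \ref{lem:loc}(i), it is $2M$-solvable on $\Z$. Solving $D_\xi v=w$ with $w$ supported at the single time $n$ shows that $w(n)\in E^u_n+E^s_n$. So $\xi$ is transversal.

\step{2} \emph{Compactness of the derivative.} Let $A_{k,j}=DT^{k-j}(\xi(j))$. The values $v(k)$ in Step 1 fill the set $V_k=\sum_{j=1}^kA_{k,j}\mathbb B$. Since $v(k)=u(k)+(\zeta(k)-\xi(k))/t$, the set $V_k$ lies within $C+1$ of the compact set $t^{-1}(\cA-\xi(k))$. Hence $\chi(V_k)<M$.

Now $A_{k,1}\mathbb B\subset V_k$. Applying this to a shift of $\xi$, we find finite sets $K_j$ with $A_{j,0}\mathbb B\subset K_j+M\mathbb B$. The identity $kA_{k,0}=\sum_{j=1}^kA_{k,j}A_{j,0}$ then gives
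$$
kA_{k,0}\mathbb B\subset\sum_{j=1}^kA_{k,j}K_j+MV_k,\qquad\hbox{so that}\qquad\chi(A_{k,0}\mathbb B)\leqslant M^2/k.
$$
From now on, fix $k\geqslant4M^2$.

\step{3} \emph{$\CR$ is hyperbolic.} Take $N$ and $\delta$ for which Lemma \ref{lem:loc} holds with both $M$ and $2M$. Let $\xi$ be a global solution in $\CR$. Choose a periodic sequence $y$ in $\cA$ with $y(-N)=\xi(-N)$, with $\|F(y)\|$ very small, and with period $P$ a multiple of $k$. Then $y$ is $\delta$-close to $\xi$ on $[-N,N]$. By (H2) and Lemma \ref{lem:loc}(i), $D_y$ is $2M$-solvable on $\Z$.

By Step 2 and the continuity of $DT$, each product of $k$ consecutive operators $DT(y(n))$ maps $\mathbb B$ to a set with $\chi\leqslant1/2$. The same is then true of $Q=DT(y(P-1))\cdots DT(y(0))$. So the essential spectral radius of $Q$ is less than $1$ \cite{Nussbaum}, and any spectral point $z$ with $|z|=1$ is an eigenvalue of the adjoint. Suppose that $\psi Q=z\psi$ for such a $z$ and a complex functional $\psi\neq0$. Since $D_y$ is onto, for each $x\in X$ there is a bounded solution of $u_{j+1}=Qu_j+z^{j+1}x$ in the complexification of $X$. But $z^{-j}\psi(u_j)$ increases by $\psi(x)$ at each step. So $\psi(x)=0$ for all $x$, a contradiction.

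Thus $Q$ is hyperbolic. It follows that $\ker D_y=\{0\}$, and hence $\|D_y^{-1}\|\leqslant2M$. Lemma \ref{lem:loc}(ii), with $\cY=\{y\}$, gives $\|v(0)\|\leqslant\|v\|/2$ for all $v\in\ker D_\xi$. The same holds at every other time, so $\ker D_\xi=\{0\}$. Together with Step 1, this gives $\|D_\xi^{-1}\|\leqslant2M$. \qed

\begin{thebibliography}{99}

\bibitem{ACT} J.M. Arrieta, A.N. Carvalho and C.R. Takaessu Jr, \emph{Shadowing for infinite dimensional dynamical systems}, arXiv:2502.08315.

\bibitem{AS} J.M. Arrieta and E. Santamar\'ia, \emph{Distance of attractors for thin domains}, arXiv:1704.05352.

\bibitem{BK} P. Berger and A. Kocsard, \emph{Structural stability of the inverse limit of endomorphisms}, arXiv:1306.6799.

\bibitem{BCCP} M.C. Bortolan, C.A.E.N. Cardoso, A.N. Carvalho and L. Pires, \emph{Lipschitz perturbations of Morse-Smale semigroups}, arXiv:1705.09947.

\bibitem{Conley} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, Amer. Math. Soc., 1978.

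\bibitem{DR} A.L. Dontchev and R.T. Rockafellar, \emph{Implicit Functions and Solution Mappings}, 2nd ed., Springer, 2014.

\bibitem{DO} D. Dragi\v{c}evi\'c and M. Onitsuka, \emph{New conditions for Lipschitz shadowing of nonautonomous dynamics}, arXiv:2611.39545.

\bibitem{Federer} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{HMO} J.K. Hale, L.T. Magalh\~aes and W.M. Oliva, \emph{Dynamics in Infinite Dimensions}, 2nd ed., Springer, 2002.

\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Henry85} D. Henry, \emph{Some infinite-dimensional Morse-Smale systems defined by parabolic partial differential equations}, J. Differential Equations 59 (1985), 165--205.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton Univ. Press, 1941.

\bibitem{LP} J. Lee and L. Pires, \emph{Structural stability for scalar reaction-diffusion equations}, Electron. J. Qual. Theory Differ. Equ. (2023).

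\bibitem{LS} M. Lindner and M. Seidel, \emph{An affirmative answer to a core issue on limit operators}, J. Funct. Anal. 267 (2014), 901--917.

\bibitem{Nussbaum} R.D. Nussbaum, \emph{The radius of the essential spectrum}, Duke Math. J. 37 (1970), 473--478.

\bibitem{PT} S.Yu. Pilyugin and S. Tikhomirov, \emph{Lipschitz shadowing implies structural stability}, Nonlinearity 23 (2010), 2509--2515.

\bibitem{Pliss} V.A. Pliss, \emph{Bounded solutions of inhomogeneous linear systems of differential equations}, in Problems of the Asymptotic Theory of Nonlinear Oscillations, Naukova Dumka, Kiev, 1977.

\bibitem{Robbin} J.W. Robbin, \emph{A structural stability theorem}, Ann. of Math. 94 (1971), 447--493.

\bibitem{Robinson} C. Robinson, \emph{Structural stability of $C^1$ diffeomorphisms}, J. Differential Equations 22 (1976), 28--73.

\bibitem{Temam} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, 1997.

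\bibitem{Tikh} S. Tikhomirov, \emph{Discontinuous generalized hyperbolicity and structural stability}, arXiv:2610.04179.

\end{thebibliography}

\end{document}
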